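\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\setlist{itemsep=0pt,topsep=3pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\prodasm}[1]{\mathcal{A}[#1]}
\newcommand{\termasm}[1]{\mathcal{A}_{\Box}[#1]}
\newcommand{\p}[1]{\mathsf{#1}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vN}{\mathbf{N}}

\title{A Short Proof of Intrinsic Universality for the 3D and\\ Directed 3D abstract Tile Assembly Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of tile assembly systems is intrinsically universal (IU) if one tile set, suitably seeded, reproduces the assemblies and the dynamics of every system in the class, up to a change of scale. Hader, Koch, Patitz, and Sharp (SODA 2020) proved that the three-dimensional abstract Tile Assembly Model is IU, and that their simulator stays directed when the simulated system is directed. We give a short, self-contained proof of both statements. A macrotile is described by fifteen lines of Horn rules in three variables, one for each axis of space. The rules test which tiles can attach, choose one, and copy the description of the simulated system to the neighboring macrotiles. A single lemma then turns rules into tiles. The simulator works at temperature 2. For a system with tile set $T$ and temperature $\tau$, its scale factor is $O(|T|)$, compared with the earlier $O(|T|^2\log(|T|\tau))$.
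\end{abstract}

\section{Introduction}

In self-assembly, small components build a large structure with no guidance other than the rules by which they stick to each other. Winfree's abstract Tile Assembly Model (aTAM) \cite{Winf98} captures this with square or cubic tiles, which join a growing assembly one at a time wherever their glues match strongly enough. The model can simulate Turing machines, but so can many of its variants, and a finer tool is needed to tell them apart. Intrinsic universality is such a tool (see the survey \cite{Woods}). It asks for one tile set that can imitate every system of a class, with a block of tiles standing for each simulated tile and with the same possible orders of growth.

Doty, Lutz, Patitz, Schweller, Summers, and Woods \cite{IUSA} found such a tile set for the 2D aTAM. It works at temperature 2, and temperature 1 does not suffice in two or three dimensions \cite{Coop}. In the plane, a universal simulator cannot always be directed (that is, have a unique terminal assembly) when the simulated system is \cite{DirectedNotIU}. Hader, Koch, Patitz, and Sharp \cite{HKPS} showed that the third dimension removes this obstacle: the 3D aTAM and its directed subclass are both IU. Later universal tile sets include one for a restricted class of directed 2D systems \cite{Fractals} and others for a synchronous model \cite{Sync}. To our knowledge, \cite{HKPS} contains the only earlier proof of the two 3D theorems.

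That proof is long because its macrotile is a machine with many parts. The description of the simulated system travels in bands that must merge correctly when they arrive from several sides. Programmable paths, steered by counters, build an array of adders and a tournament bracket, and callbacks put these stages in order. Directedness is then established by examining each race between the parts.

\subsection{Our results}

We reprove both 3D theorems of \cite{HKPS} (Theorems~\ref{thm:IU} and~\ref{thm:directed}), under the same definition of simulation, for arbitrary seeds and temperatures, and with a smaller scale factor. The proof uses no earlier universality result.

There are two simplifications. First, we design the macrotile with local rules that only add facts, so information arriving twice or out of order does no harm. The sole exception is one pair of mutually exclusive marks, called votes. Second, we make the macrotile a cube with one site for each \emph{triple of tile types}. A lookup in a table indexed by two tile types is then a local operation, and the third axis lets the table copy itself into the next cube. No counters, addresses, or arithmetic are needed.

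\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|}
\cline{2-3}
 & Hader et al.\ \cite{HKPS} & This paper\\ \hline
\multicolumn{1}{|l|}{Passing on the description} & bands, latches, datapaths & rules \eqref{r:slide}--\eqref{r:diag}\\ \hline
\multicolumn{1}{|l|}{Testing for attachment} & queries and binary adders & rules \eqref{r:send}--\eqref{r:fits}\\ \hline
\multicolumn{1}{|l|}{Choosing a tile type} & bracket and blocker & rules \eqref{r:yes}--\eqref{r:type}\\ \hline
\multicolumn{1}{|l|}{Scale factor} & $O(|T|^2\log(|T|\tau))$ & $O(|T|)$\\ \hline
\end{tabular}
\end{table}

Unlike the tile set of \cite{HKPS}, ours has not been implemented, and we make no attempt to keep it small. We do not treat the diffusion-restricted (Planar and Spatial) models that are also studied there.

\subsection{Ideas taken from earlier work}

We keep the outline of \cite{HKPS}, part of which goes back to \cite{IUSA}: every macrotile carries a description of the simulated system, choices are made by competition for a single location, and a macrotile sends output only after it has chosen. Three more specific ideas also come from \cite{HKPS}. They are to test each subset of the six sides separately, to shut out late candidates before sending any output, and to use cooperative binding to prevent backward growth.

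Evaluating Horn formulas on a grid with one axis per variable is a technique from the descriptive complexity of cellular automata; see Bacquey, Grandjean, and Olive \cite{BGO}. Single-use wires carrying unary data appear in the universal freezing cellular automata of Becker, Maldonado, Ollinger, and Theyssier \cite{Freezing}. Becker, Hader, and Patitz \cite{Fractals} also reason about an abstract circuit and convert it to tiles afterwards.

\section{Preliminaries}

In this section we fix notation. The definitions are those used in \cite{HKPS}.

\subsection{The 3D abstract Tile Assembly Model}

Let $D=\{\pm e_x,\pm e_y,\pm e_z\}$. A \emph{tile type} has a \emph{glue} on each side $d\in D$, consisting of a label and a nonnegative integer strength. An \emph{assembly} over a tile set $T$ is a partial function $\alpha:\Z^3\dashrightarrow T$ with nonempty connected domain. We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$. Adjacent tiles \emph{bind} if their abutting glues are equal and have positive strength. An assembly is \emph{$\tau$-stable} if every cut breaks bonds of total strength at least $\tau$.

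A \emph{tile assembly system} is a triple $\calT=(T,\sigma,\tau)$, where $T$ is finite, $\tau$ is a positive integer, and the \emph{seed} $\sigma$ is a finite $\tau$-stable assembly. Type $t$ \emph{can attach} to $\alpha$ at $v\notin\dom\alpha$ if it would bind there with total strength at least $\tau$. We write $\alpha\to\beta$ if $\beta$ results from $\alpha$ by a finite or infinite sequence of attachments. The set of \emph{producible} assemblies is $\prodasm{\calT}=\{\alpha:\sigma\to\alpha\}$. Those to which nothing can attach are \emph{terminal} and form the set $\termasm{\calT}$. The system is \emph{directed} if $|\termasm{\calT}|=1$.

We use three elementary facts, which also hold for infinite assemblies.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The relation $\to$ is transitive. (Each attachment depends on finitely many earlier ones, so two sequences can be interleaved.)
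\item If $\alpha\sqsubseteq\beta$ are both producible, then $\alpha\to\beta$. (Replay a sequence producing $\beta$, skipping the tiles of $\alpha$.)
\item Every producible assembly grows into a terminal one. (Visit every location infinitely often, attaching a tile there when possible.)
\end{enumerate}

\subsection{Simulation and intrinsic universality}

Let $\calU$ be a system with tile set $U$. At \emph{scale} $m$, the \emph{macrotile} $v\in\Z^3$ is the region $mv+\{0,\dots,m-1\}^3$. A \emph{representation function} is a partial function $R$ from the possible contents of a macrotile to $T$, such that once $R$ is defined, adding tiles does not change its value. Applying $R$ to every macrotile of $\alpha'$ gives $R^*(\alpha')$. The assembly $\alpha'$ \emph{maps cleanly} if each of its nonempty macrotiles is in $\dom R^*(\alpha')$ or shares a face with one that is.

\begin{definition}\label{def:sim}
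$\calU$ \emph{simulates} $\calT$ under $R$ if the following three conditions hold.
\begin{itemize}
\item \emph{Equivalent productions.} $R^*$ maps $\prodasm{\calU}$ onto $\prodasm{\calT}$ and $\termasm{\calU}$ onto $\termasm{\calT}$, and every $\alpha'\in\prodasm{\calU}$ maps cleanly.
\item \emph{$\calT$ follows $\calU$.} If $\alpha',\beta'\in\prodasm{\calU}$ and $\alpha'\to\beta'$, then $R^*(\alpha')\to R^*(\beta')$.
\item \emph{$\calU$ models $\calT$.} For each $\alpha\in\prodasm{\calT}$ there is a set $\Pi_\alpha\subseteq\prodasm{\calU}$ of assemblies representing $\alpha$ such that, whenever $\alpha\to\beta$: (1) every member of $\Pi_\alpha$ can grow into an assembly representing $\beta$, and (2) every $\alpha''\in\prodasm{\calU}$ that represents $\alpha$ and can grow into an assembly representing $\beta$ satisfies $\alpha'\to\alpha''$ for some $\alpha'\in\Pi_\alpha$.
\end{itemize}
\end{definition}

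A class of systems is \emph{intrinsically universal} if there are a tile set $U$ and a temperature $\tau'$ with the following property. From any $\calT$ in the class, one can compute a seed $\sigma_\calT$ and a representation function under which $(U,\sigma_\calT,\tau')$ simulates $\calT$, and this simulator belongs to the class.

\section{The 3D aTAM is IU at Linear Scale}

\begin{theorem}\label{thm:IU}
There are a 3D tile set $U$ and a constant $c$ such that, from any 3D system $\calT=(T,\sigma,\tau)$, one can compute a seed $\sigma_\calT$ and a representation function $R$ at scale $c|T|$ under which $\calU=(U,\sigma_\calT,2)$ simulates $\calT$.
\end{theorem}

Here we outline the construction. Its design is in Section~\ref{sec:design}, the proof of the theorem is in Section~\ref{sec:correct}, and the tiles themselves are in Section~\ref{sec:tiles}.

Number the tile types $0,\dots,n-1$. A macrotile is an $n\times n\times n$ cube of \emph{sites}, each of which is a $c\times c\times c$ block of tile locations. The site $(t,t,t)$ on the main diagonal is responsible for type $t$. A cube develops as follows.
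\begin{enumerate}
\item Each neighbor that already represents a tile sends it the description of $\calT$ and the type of that tile.
\item A diagonal site may vote yes as soon as its type is able to attach.
\item After the first yes, any diagonal site that has not yet voted may vote no.
\item When all $n$ have voted, the cube \emph{differentiates}: it represents the least type that voted yes. Only then does it send anything to its neighbors.
\end{enumerate}

\section{The Same Tile Set is IU for Directed Systems}

\begin{theorem}\label{thm:directed}
If $\calT$ is directed, then so is the system $\calU$ of Theorem~\ref{thm:IU}.
\end{theorem}

A yes vote is always cast while the simulated location is still empty. In a directed system only one type can ever attach at a given location, so the outcome of every vote is forced. The votes in turn determine the terminal assembly of $\calU$, since they are the only places where two tile types compete. The full proof is in Section~\ref{sec:directed}.

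\section{Design of the Construction}\label{sec:design}

In this section we introduce rule systems, give the one rule system that we need, and prove that its rules work as intended.

\subsection{Rule systems}

A \emph{rule system} has a finite set $Q$ of \emph{marks}, two of which are the \emph{votes} $\vY$ and $\vN$, and a finite set of \emph{rules}
\[ a_1,\dots,a_k\Rightarrow_d b \qquad (k\ge1,\quad a_1,\dots,a_k,b\in Q,\quad d\in D\cup\{0\}). \]
We omit the \emph{offset} $d$ when it is $0$. A \emph{state} is a set $X\subseteq Q\times\Z^3$, recording which marks are held by each \emph{site} $p\in\Z^3$, in which no site holds both votes. The rule above is \emph{enabled} at $p$ if $p$ holds all of its \emph{premises} $a_1,\dots,a_k$. A \emph{step} uses a rule enabled at $p$ to write $b$ at $p+d$. It is allowed if $b$ is not there already and the result is a state. Marks are never erased.

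A finite nonempty state is \emph{linked} if it forms a connected graph when its elements $(a,p)$ and $(b,p+d)$ are joined for every one-premise rule $a\Rightarrow_d b$. This condition serves only to make the seed stable.

The next lemma, proved in Section~\ref{sec:tiles}, contains everything we need to know about tiles.

\begin{lemma}[Tiles implement rules]\label{lem:tiles}
For every rule system there are a tile set $U$, an integer $c$, distinct types $t_q\in U$, and positions $r_q\in\{0,\dots,c-1\}^3$ for $q\in Q$, with $r_\vY=r_\vN$, such that the following holds. Call $cp+\{0,\dots,c-1\}^3$ the \emph{block} of site $p$, and define the state of an assembly by
\[ [\alpha']=\{(q,p):\alpha'(cp+r_q)=t_q\}. \]
From any linked state $X_0$ one can compute a seed $\sigma'$ with $[\sigma']=X_0$, contained in the blocks of the sites marked in $X_0$, such that $\calU=(U,\sigma',2)$ has these properties for all $\alpha'\in\prodasm{\calU}$.
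\begin{enumerate}[label=(\alph*)]
\item An attachment to $\alpha'$ leaves $[\alpha']$ unchanged or changes it by one step.
\item If one step leads from $[\alpha']$ to $X$, then finitely many attachments lead from $\alpha'$ to an assembly with state $X$.
\item If a tile attaches to $\alpha'$ in the block of $p'$ and binds to a tile in the block of $p\ne p'$, then a rule with offset $p'-p$ is enabled at $p$ in $[\alpha']$.
\item If $\alpha'$ is terminal, then no other terminal assembly has the same votes at all sites.
\end{enumerate}
\end{lemma}

\subsection{Marks and their meanings}

Our marks and rules do not depend on the simulated system. To explain what they mean, fix $\calT=(T,\sigma,\tau)$ with $T=\{0,\dots,n-1\}$.

For $v\in\Z^3$, \emph{cube $v$} is the set of sites $nv+\{0,\dots,n-1\}^3$. The \emph{local coordinates} $x,y,z$ of a site are its coordinates modulo $n$. \emph{Diagonal site $a$} of a cube is the site with local coordinates $(a,a,a)$. In a state $X$, a cube is \emph{differentiated} if all its diagonal sites hold votes and at least one holds $\vY$. Its \emph{type} is then the least $a$ whose diagonal site holds $\vY$. Let $\alpha_X:\Z^3\dashrightarrow T$ map each differentiated cube to its type.

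The marks are $\vY$, $\vN$, and the \emph{atoms}. An atom is a formal expression made of a predicate symbol from Table~\ref{tab:pred} with arguments taken from the three variables $x,y,z$, repetitions allowed. There are finitely many atoms. An atom is \emph{true} at a site if it holds when the site's local coordinates are substituted for the variables. For example, $\p{Match}_d(z,x)$ is true at local coordinates $(i,j,k)$ if side $d$ of type $k$ has the same glue as side $-d$ of type $i$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|l|}{\emph{Static predicates, with the same meaning in every cube and every state}}\\ \hline
$\p{True}$ & always holds\\
$\p{Eq}(a,b)$;\ \ $\p{Next}(a,b)$ & $b=a$;\ \ $b\equiv a+1 \pmod n$\\
$\p{First}(a)$;\ \ $\p{NotFirst}(a)$ & $a=0$;\ \ $a\ne0$\\
$\p{Last}(a)$;\ \ $\p{NotLast}(a)$ & $a=n-1$;\ \ $a\ne n-1$\\
$\p{Match}_d(a,b)$ & side $d$ of type $a$ has the same glue as side $-d$ of type $b$\\
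$\p{Enough}_S(a)$ & the glues of type $a$ on the sides in $S$ have total strength $\ge\tau$\\ \hline
\multicolumn{2}{|l|}{\emph{Dynamic predicates, evaluated in cube $v$ and state $X$}}\\ \hline
$\p{Nbr}_d(a)$ & $\alpha_X(v+d)=a$\\
$\p{Bond}_d(a)$ & $\p{Nbr}_d(b)$ and $\p{Match}_d(a,b)$ hold for some $b$\\
$\p{Fits}(a)$ & $\p{Enough}_S(a)$ holds for $S=\{d:\p{Bond}_d(a)\}$\\
$\p{SomeYes}$ & some diagonal site holds $\vY$\\
$\p{No}(a)$;\ \ $\p{Voted}(a)$ & diagonal site $a$ holds $\vN$;\ \ it holds a vote\\
$P^<(a)$, for $P\in\{\p{No},\p{Voted}\}$ & $P(b)$ holds for all $b<a$\\
$\p{Done}$;\ \ $\p{Type}(a)$ & $v\in\dom\alpha_X$;\ \ $\alpha_X(v)=a$\\ \hline
\end{tabular}
\caption{The predicates. Here $d$ ranges over $D$ and $S$ over the subsets of $D$.}\label{tab:pred}
\end{table}

Truth depends on the state only through its votes, and further votes never make a true atom false. If $v\notin\dom\alpha_X$, then $\p{Fits}(t)$ holds in cube $v$ exactly when $t$ can attach to $\alpha_X$ at $v$.

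For a variable $u$, we abbreviate $\p{Out}_{e_u}=\p{Last}(u)$ and $\p{Out}_{-e_u}=\p{First}(u)$, and likewise $\p{In}_{e_u}=\p{NotLast}(u)$ and $\p{In}_{-e_u}=\p{NotFirst}(u)$. Thus $\p{In}_d$ is true at $p$ when $p+d$ lies in the same cube, and $\p{Out}_d$ is true otherwise.

\subsection{The rules}

Each line below stands for all of its instances. The letters $u,w$ denote distinct variables, $d=\pm e_u$ is a direction along the $u$-axis, and $\varphi$ is an atom.

\paragraph{Transport.} These rules move facts within a cube, and move static facts out of a differentiated cube. In \eqref{r:diag}, $\nu$ is $\p{Next}(u,w)$ if $d=e_u$ and $\p{Next}(w,u)$ if $d=-e_u$.
\begin{align}
\varphi,\ \p{In}_d &\Rightarrow_d \varphi && \text{if $u$ does not occur in $\varphi$}\label{r:slide}\\
\varphi,\ \p{Eq}(u,w) &\Rightarrow \varphi' && \text{if $\varphi'$ is $\varphi$ with one $w$ replaced by $u$}\label{r:rename}\\
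\varphi,\ \p{Done} &\Rightarrow_d \varphi && \text{if $\varphi$ is static and $u$ does not occur in it}\label{r:export}\\
\nu,\ G &\Rightarrow_d \p{Eq}(u,w) && \text{for $G\in\{\p{In}_d,\p{Done}\}$}\label{r:diag}
\end{align}

\paragraph{Attachment test.} A cube learns the types of its neighbors and finds the types that fit.
\begin{align}
\p{Type}(w),\ \p{Out}_d &\Rightarrow_d \p{Nbr}_{-d}(w)\label{r:send}\\
\p{Nbr}_d(y),\ \p{Match}_d(x,y) &\Rightarrow \p{Bond}_d(x)\label{r:bond}\\
\p{Enough}_S(x),\ \big(\p{Bond}_d(x)\big)_{d\in S} &\Rightarrow \p{Fits}(x)\label{r:fits}
\end{align}

\paragraph{Voting.} Rules \eqref{r:yes} and \eqref{r:no} are the only ones that write votes.
\begin{align}
\p{Fits}(x),\ \p{Eq}(x,y),\ \p{Eq}(x,z) &\Rightarrow \vY\label{r:yes}\\
\vY &\Rightarrow \p{SomeYes}\label{r:some}\\
\p{SomeYes},\ \p{Eq}(x,y),\ \p{Eq}(x,z) &\Rightarrow \vN\label{r:no}
\end{align}

\paragraph{Reading the result.} A cube detects that it has differentiated. Here $P\in\{\p{No},\p{Voted}\}$.
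\begin{gather}
\vN\Rightarrow\p{No}(x),\qquad \vN\Rightarrow\p{Voted}(x),\qquad \vY\Rightarrow\p{Voted}(x)\label{r:record}\\
\p{First}(x)\Rightarrow P^<(x),\qquad\quad P^<(y),\ P(y),\ \p{Next}(y,x)\Rightarrow P^<(x)\label{r:scan}\\
\p{Last}(x),\ \p{Voted}^<(x),\ \p{Voted}(x),\ \p{SomeYes}\Rightarrow\p{Done}\label{r:done}\\
\vY,\ \p{No}^<(x),\ \p{Done}\Rightarrow\p{Type}(x)\label{r:type}
\end{gather}

\paragraph{Linking the seed.} For every mark $q$ and direction $d$,
\begin{equation}
q\Rightarrow\p{True},\qquad\quad \p{Done}\Rightarrow_d\p{True}.\label{r:link}
\end{equation}

Applying Lemma~\ref{lem:tiles} to this rule system gives the tile set $U$ and the constant $c$ of Theorem~\ref{thm:IU}.

\subsection{Seed and representation function}

Define $X_0$ as follows. In each cube $v\in\dom\sigma$, put $\vY$ on diagonal site $\sigma(v)$ and $\vN$ on the other diagonal sites. Then put on each site of these cubes every atom that is true there. We have $\alpha_{X_0}=\sigma$. The marked sites form a connected set and all hold $\p{True}$ and $\p{Done}$, so $X_0$ is linked by \eqref{r:link}. Let $\sigma_\calT$ be the seed that Lemma~\ref{lem:tiles} computes from $X_0$, and let $\calU=(U,\sigma_\calT,2)$.

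At scale $cn$, macrotile $v$ is the union of the blocks of the sites of cube $v$. The function $R$ reads the votes on the diagonal sites and returns the type of the cube if it is differentiated. When $R$ is defined, all $n$ tile locations that it reads are occupied, so adding tiles cannot change its value. Hence $R$ is a representation function, and
\[ R^*(\alpha')=\alpha_{[\alpha']}. \]

Call a state \emph{producible} if it equals $[\alpha']$ for some $\alpha'\in\prodasm{\calU}$. By Lemma~\ref{lem:tiles}(a), such a state results from $X_0$ by a finite or infinite sequence of steps. By Lemma~\ref{lem:tiles}(b) and (F1), a step from a producible state leads to a producible state.

\subsection{Correctness of the rules}

We first show that the rules write only true atoms, and then that they write enough of them.

\begin{lemma}[Soundness]\label{lem:sound}
In every producible state $X$:
\begin{enumerate}[label=(\roman*)]
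\item Every atom held by a site is true there, and only diagonal sites hold votes.
\item A cube containing $\vN$ contains $\vY$.
\item If a rule with offset $d$ is enabled at $p$, and $p+d$ lies in another cube, then the cube of $p$ is differentiated.
\item $\alpha_X\in\prodasm{\calT}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This holds in $X_0$, and true atoms stay true, so it suffices to check each newly written mark. Rule \eqref{r:slide} stays in one cube and changes a coordinate that $\varphi$ does not mention. Rule \eqref{r:rename} substitutes equals for equals. For \eqref{r:export} and \eqref{r:diag}, note that static atoms depend only on local coordinates, and that a move by $\pm e_u$ changes $u$ by $\pm1$ modulo $n$, even between cubes. Rule \eqref{r:send} keeps the value of $w$ and moves from cube $v$ to cube $v+d$, whose neighbor in direction $-d$ is $v$. The $\p{Eq}$ premises confine \eqref{r:yes} and \eqref{r:no} to the diagonal. The other rules follow directly from Table~\ref{tab:pred}. (When $\p{Next}$ wraps around in \eqref{r:scan}, the conclusion $P^<(0)$ is vacuously true.)

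(ii) This holds in $X_0$, and \eqref{r:no} requires $\p{SomeYes}$.

(iii) Every rule with offset $d\ne0$ has $\p{In}_d$, $\p{Done}$, or a $\p{Type}$ atom as a premise. By (i) that premise is true at $p$, and $\p{In}_d$ is not.

(iv) Initially $\alpha_{X_0}=\sigma$. A step changes the represented assembly only by differentiating one cube $v\notin\dom\sigma$, say with type $t$. The $\vY$ on diagonal site $t$ was written by \eqref{r:yes}, at this step or earlier. So $\p{Fits}(t)$ holds just before the step, and the change is a legal attachment in $\calT$.
\end{proof}

For the rest of this section, fix a producible state $X$. A mark is \emph{derivable} at a site if it is already there, or can be put there by finitely many steps that write no vote. Such steps do not change $\alpha_X$ and never obstruct one another. So the derivable marks are closed under all rules other than \eqref{r:yes} and \eqref{r:no}.

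A cube is \emph{ready} if, at each of its sites, every true static atom is derivable. For a unary predicate $P$, a cube \emph{knows} $P(a)$ if, for each variable $u$, the atom $P(u)$ is derivable at all its sites with $u=a$. It knows an atom without arguments if that atom is derivable at all its sites.

\begin{lemma}[Broadcast]\label{lem:broadcast}
If $P(w)$ is derivable at one site with $w=a$ in a ready cube, then the cube knows $P(a)$. The same holds for atoms without arguments.
\end{lemma}

\begin{proof}
Rule \eqref{r:slide} carries $P(w)$ throughout the plane $w=a$ of the cube, which contains $(a,a,a)$. There \eqref{r:rename} gives $P(u)$ for each $u\ne w$, and \eqref{r:slide} carries it throughout the plane $u=a$. An atom without arguments is carried along all three axes by \eqref{r:slide}.
\end{proof}

\begin{lemma}[Copying]\label{lem:copy}
If cube $v$ is ready and knows $\p{Done}$, then cube $v+d$ is ready for every $d\in D$.
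\end{lemma}

\begin{proof}
The transport rules treat the axes alike, so assume $d=\pm e_x$. We go through the layers $x=i$ of cube $v+d$ in order, starting next to cube $v$. By induction, all true static atoms are derivable in the preceding layer. So is $\p{Done}$, if that layer belongs to cube $v$, or $\p{In}_d$ otherwise. Hence in the current layer, \eqref{r:export} or \eqref{r:slide} derives all true static atoms that omit $x$, and \eqref{r:diag} derives $\p{Eq}(x,y)$ and $\p{Eq}(x,z)$ wherever they are true.

Now let $\varphi$ be a static atom that contains $x$ and is true at the site $(i,j,k)$ of this layer. It has at most two arguments, so it omits $y$ or $z$, say $z$. Let $\psi$ be $\varphi$ with every $x$ replaced by $z$. Then $\psi$ omits $x$ and is true at $(i,j,i)$, so it is derivable there. At that site, $\p{Eq}(x,z)$ and one or two uses of \eqref{r:rename} turn $\psi$ into $\varphi$. Finally, \eqref{r:slide} carries $\varphi$ along the $z$-axis to $(i,j,k)$. The premises $\p{In}_{\pm e_z}$ needed on the way omit $x$, so they are derivable.
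\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Every cube that is differentiated or adjacent to a differentiated cube is ready, and it knows $\p{Fits}(t)$ whenever $\p{Fits}(t)$ holds in it.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:broadcast} after each use of a rule. Consider a ready cube that is differentiated with type $s$. By \eqref{r:some} and \eqref{r:record}, it knows $\p{SomeYes}$, $\p{Voted}(a)$ for all $a$, and $\p{No}(a)$ for all $a<s$. By \eqref{r:scan} and induction on $a$, it knows $\p{Voted}^<(a)$ for all $a$ and $\p{No}^<(a)$ for all $a\le s$. By \eqref{r:done} and \eqref{r:type}, it knows $\p{Done}$ and $\p{Type}(s)$. So its six neighbors are ready, by Lemma~\ref{lem:copy}.

The seed cubes are ready, and $\dom\alpha_X$ is connected by Lemma~\ref{lem:sound}(iv). It follows that all differentiated cubes and their neighbors are ready, and that each differentiated cube knows its type. By \eqref{r:send}, each of these cubes knows all true facts $\p{Nbr}_d(b)$. By \eqref{r:bond}, used at a site with $x=t$ and $y=b$, it knows all true facts $\p{Bond}_d(t)$. Rule \eqref{r:fits} with $S=\{d:\p{Bond}_d(t)\}$ finishes the proof.
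\end{proof}

\begin{lemma}[Differentiation]\label{lem:diff}
Suppose $t$ can attach to $\alpha_X$ at $v$. Then some finite sequence of steps differentiates cube $v$ and writes no vote outside it. If cube $v$ has no vote in $X$, the sequence can be chosen to give it type $t$.
\end{lemma}

\begin{proof}
Since $\tau\ge1$, cube $v$ is adjacent to a differentiated cube. By Lemma~\ref{lem:complete}, it is ready and knows $\p{Fits}(t)$. If it has no vote, derive the premises of \eqref{r:yes} at diagonal site $t$ and write $\vY$ there. Otherwise it already contains $\vY$, by Lemma~\ref{lem:sound}(ii). In both cases it now knows $\p{SomeYes}$, by \eqref{r:some} and Lemma~\ref{lem:broadcast}. Use \eqref{r:no} to write $\vN$ on every diagonal site that has not voted.
\end{proof}

\section{Proof of Correctness of the Construction}\label{sec:correct}

In this section we check the conditions of Definition~\ref{def:sim}. We begin by showing that an undifferentiated macrotile has no effect on the others.

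\begin{lemma}[Bounded fuzz]\label{lem:fuzz}
Let $\alpha'\in\prodasm{\calU}$ and $\alpha=R^*(\alpha')$. Then $\alpha'$ maps cleanly, and its restriction to the macrotiles in $\dom\alpha$ is producible.
\end{lemma}

\begin{proof}
Fix a sequence of attachments producing $\alpha'$. The seed lies in macrotiles of $\dom\alpha$. By Lemmas~\ref{lem:tiles}(c) and~\ref{lem:sound}(iii), an attaching tile binds only to tiles in its own macrotile or in macrotiles of $\dom\alpha$. Applied to the first tile placed in each macrotile, this shows that $\alpha'$ maps cleanly. It also shows that the sequence remains valid when all attachments outside the macrotiles of $\dom\alpha$ are deleted.
\end{proof}

\begin{lemma}\label{lem:models}
$\calU$ models $\calT$, and $\calT$ follows $\calU$.
\end{lemma}

\begin{proof}
Let $\Pi_\alpha$ consist of the producible assemblies that represent $\alpha$ and have no vote outside the cubes of $\dom\alpha$. Suppose $\beta$ arises from $\alpha$ by one attachment. By Lemmas~\ref{lem:diff} and~\ref{lem:tiles}(b), every member of $\Pi_\alpha$ grows into a member of $\Pi_\beta$ by finitely many attachments. For general $\alpha\to\beta$, concatenate these finite sequences, one for each attachment in $\calT$. The result represents $\beta$, which proves condition (1). For condition (2), let $\alpha''\in\prodasm{\calU}$ represent $\alpha$. Its restriction to the macrotiles of $\dom\alpha$ belongs to $\Pi_\alpha$ by Lemma~\ref{lem:fuzz}, and grows into $\alpha''$ by (F2).

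If $\alpha',\beta'\in\prodasm{\calU}$ and $\alpha'\to\beta'$, then $R^*(\alpha')\sqsubseteq R^*(\beta')$. Both are producible by Lemma~\ref{lem:sound}(iv), so $R^*(\alpha')\to R^*(\beta')$ by (F2).
\end{proof}

\begin{lemma}\label{lem:prod}
$\calU$ and $\calT$ have equivalent productions.
\end{lemma}

\begin{proof}
Producible assemblies map cleanly by Lemma~\ref{lem:fuzz}. The map $R^*$ sends $\prodasm{\calU}$ into $\prodasm{\calT}$ by Lemma~\ref{lem:sound}(iv). It is onto by condition (1) applied to $\sigma_\calT\in\Pi_\sigma$.

Let $\alpha'\in\prodasm{\calU}$. If a tile can attach to $R^*(\alpha')$, then Lemma~\ref{lem:diff} gives a step from $[\alpha']$, so $\alpha'$ is not terminal by Lemma~\ref{lem:tiles}(b). Thus terminal assemblies represent terminal assemblies. Conversely, let $\alpha\in\termasm{\calT}$. Choose a producible assembly representing $\alpha$, and grow it into a terminal $\beta'$ by (F3). Since $\calT$ follows $\calU$, we have $\alpha\to R^*(\beta')$, and so $R^*(\beta')=\alpha$.
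\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IU}]
The rule system does not depend on $\calT$, so neither do $U$ and $c$. The state $X_0$, the seed $\sigma_\calT$, and the function $R$ are computable from $\calT$. By Lemmas~\ref{lem:models} and~\ref{lem:prod}, $\calU$ simulates $\calT$ at scale $c|T|$.
\end{proof}

\section{Technical Details for Turning Rules into Tiles}\label{sec:tiles}

In this section we prove Lemma~\ref{lem:tiles} for an arbitrary rule system. Each mark and each rule becomes a hard-coded path of tiles. The path of a rule advances past the paths of its premises, and then starts the path of its conclusion.

\subsection{Wires}

A \emph{wire} is a finite simple path in the grid $\Z^3$. We use a family of wires that is invariant under translation by $c\Z^3$.

\begin{itemize}
\item For each mark $q$ and site $p$ there is a \emph{mark wire} in the block of $p$. An interior vertex $cp+r_q$, its \emph{root}, separates its \emph{input part} from its \emph{output part}.
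\item For each rule $a_1,\dots,a_k\Rightarrow_d b$ and site $p$ there is a \emph{rule wire}. It begins in the block of $p$, where it has $k$ \emph{reading vertices}, the first of which is its first vertex. A \emph{reading edge} of the grid joins the $j$th of them to a vertex in the output part of the wire of $(a_j,p)$. If $d\ne0$, the rule wire then crosses once into the block of $p+d$. In the block of $p+d$ it has two further \emph{writing vertices}, the second of which is its last vertex. Two \emph{writing edges} join them to one common vertex in the input part of the wire of $(b,p+d)$.
\end{itemize}

No wire crosses a block boundary in any other way. Each vertex of a mark wire is read or written by at most one rule wire, at most once. The wires are pairwise disjoint, except that those of $(\vY,p)$ and $(\vN,p)$ share their root. See Figure~\ref{fig:junctions}.

\begin{figure}[ht]
\centering
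\begin{tikzpicture}[scale=0.7,
 mk/.style={circle,draw,fill=black,inner sep=1.8pt},
 rl/.style={circle,draw,fill=white,inner sep=1.8pt},
 two/.style={double,double distance=1.5pt}]
\begin{scope}
\draw[two] (0,0)--(2,0); \draw[two] (1,0)--(1,2);
\foreach \q in {(0,0),(1,0),(2,0)} \node[mk] at \q {};
\foreach \q in {(1,1),(1,2)} \node[rl] at \q {};
\node at (1,-0.8) {\small first premise};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw[two] (0,0)--(2,0); \draw[two] (1,1)--(2,1);
\draw (0,1)--(1,1)--(1,0); \draw[->] (0.4,1.5)--(1.6,1.5);
\foreach \q in {(0,0),(1,0),(2,0)} \node[mk] at \q {};
\foreach \q in {(0,1),(1,1),(2,1)} \node[rl] at \q {};
\node at (1,-0.8) {\small later premise};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[two] (0,1)--(1,1)--(1,0); \draw[two] (3,1)--(2,1)--(2,2)--(1,2);
\draw (2,1)--(1,1)--(1,2);
\foreach \q in {(0,1),(1,1),(1,0)} \node[mk] at \q {};
\foreach \q in {(3,1),(2,1),(2,2),(1,2)} \node[rl] at \q {};
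\node at (1.5,-0.8) {\small conclusion};
\end{scope}
\begin{scope}[xshift=14.5cm]
\draw[two] (0,1)--(2,1); \draw[two] (1,0)--(1,2);
\foreach \q in {(0,1),(1,1),(2,1),(1,0),(1,2)} \node[mk] at \q {};
\node at (2.55,1) {\small $\vY$}; \node at (1.55,2) {\small $\vN$};
\node at (1,-0.8) {\small shared root};
\end{scope}
\end{tikzpicture}
\caption{The ways in which wires meet. Mark wires have black vertices and rule wires have white ones. Double lines have strength 2 and single lines have strength 1.}\label{fig:junctions}
\end{figure}

Such a family exists when $c$ is large enough. A block needs a fixed number of roots and junctions, and each fits in a small planar patch, as in the figure. Place these patches far apart on the floor of the block. For each rule with $d\ne0$, reserve an exit vertex on face $d$ and the matching entry vertex on face $-d$, both on the floor or ceiling and away from everything else. It remains to join a fixed number of pairs of loose ends by disjoint paths. Prolong the ends within the floor or ceiling until their vertical columns are at distance at least 3 from each other. Give each pair its own horizontal layer, strictly between floor and ceiling. Run both ends vertically to that layer and join them inside it, avoiding the other columns. This is possible because those columns meet the layer in isolated points. Repeat the same layout in every block.

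\subsection{Tile types and seed}

We assign strengths to the edges of wires and to the reading and writing edges. Writing edges have strength 1. At every reading vertex other than the first of its wire, both the reading edge and the edge from the preceding vertex have strength 1. All the remaining edges have strength 2.

The set $U$ has one tile type for each vertex of each wire, up to translation by $c\Z^3$. In particular, a shared root has two types, one for each of its wires. Let $t_q$ be the type of the root of the wire of $q$. Each edge with a strength gets its own glue label, again up to translation, which is placed on the facing sides of the two types it joins. All other sides have strength 0. Call a vertex of a wire \emph{tiled} if it holds the type made for it. Since labels are unique, a tile that binds to a tiled vertex is itself on a vertex for which it was made. Starting from the seed below, every tile is therefore in such a position, and two types compete only at shared roots.

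The seed $\sigma'$ tiles the whole mark wire of every element of $X_0$, and the whole wire of every one-premise rule that joins two elements of $X_0$. Then $[\sigma']=X_0$, and $\sigma'$ lies in the required blocks. All edges within these wires have strength 2. Each of these rule wires is bound to its premise with strength 2 and to its conclusion with strength $1+1$. As $X_0$ is linked, every cut either splits a wire or separates two whole wires bound in this way. So $\sigma'$ is 2-stable.

\subsection{Correctness of the tiles}

\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
We claim that every producible assembly satisfies two invariants.
\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item The tiled vertices of a rule wire form an initial segment. If a reading vertex is tiled, so is the vertex it reads.
\item If the output part of a mark wire has a tiled vertex, then its root is tiled. If a mark wire outside the seed has any tiled vertex, then some rule wire that writes to it is completely tiled.
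\end{enumerate}
Both hold in the seed. Suppose a tile attaches on a rule wire. By (I1), its successor is not tiled. If it is the first vertex, it must therefore use its reading edge. Otherwise it has at most one edge leaving the wire, of strength 1, so it needs its predecessor. If it is a later reading vertex, the predecessor supplies only strength 1, so it needs the reading edge too. This preserves (I1).

Now suppose a tile attaches on a mark wire. By (I1), no tiled vertex reads it yet. So it either binds to a neighbor on its own wire or uses two writing edges. In the second case it lies in the input part, and the rule wire that writes to it is complete by (I1). This preserves (I2).

The invariants show that if a rule wire is tiled as far as its last reading vertex, then its rule is enabled. We can now verify the four properties.

(a) The state changes only when a root is tiled, say that of $(b,p')$. By (I2), a complete rule wire writes to it, so an enabled rule has conclusion $b$ at $p'$. The location of the root was empty, so $p'$ did not hold $b$, nor the other vote if $b$ is a vote. The change is therefore a step.

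(b) Take the rule used by the step, and add whichever of the following tiles are missing. First grow the output parts of its premises from their roots. Then grow its rule wire in order, then the vertex to which it writes, and then the mark wire from that vertex to its root. Only a shared root could be occupied by a different type, and this root is empty because the step is allowed. No other root is tiled along the way.

(c) The only bonds between different blocks are on rule wires, where they cross from the starting block to the final block. By (I1), the tile in the starting block is placed first. The wire is then tiled as far as its last reading vertex, so its rule is enabled.

(d) Let $\alpha'$ and $\beta'$ be terminal assemblies with the same votes, so that they agree at all shared roots. We show by induction along a sequence producing $\alpha'$ that each of its tiles belongs to $\beta'$. This is true of the seed. If it is true of all earlier tiles, then the next tile has enough neighbors in $\beta'$ to attach. As $\beta'$ is terminal, that location is occupied in $\beta'$. At a shared root the types agree by assumption, and elsewhere only one type is possible. Hence $\alpha'\sqsubseteq\beta'$, and by symmetry $\alpha'=\beta'$.
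\end{proof}

\section{Full Proof that Directedness is Preserved}\label{sec:directed}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $\omega$ be the unique terminal assembly of $\calT$. By (F3), every producible assembly of $\calT$ is a subassembly of $\omega$.

Suppose a step from a producible state $X$ writes $\vY$ on diagonal site $t$ of cube $v$. That site had no vote in $X$, so $v\notin\dom\alpha_X$. The step uses \eqref{r:yes}, so $\p{Fits}(t)$ holds by Lemma~\ref{lem:sound}(i). Thus $t$ can attach at $v$ to the producible assembly $\alpha_X$, and so $\omega(v)=t$. The same equality holds for each $\vY$ in $X_0$, since $\sigma\sqsubseteq\omega$.

Now let $\alpha'\in\termasm{\calU}$. By Lemma~\ref{lem:prod} it represents $\omega$, so every cube $v\in\dom\omega$ is differentiated. By the previous paragraph, this cube holds $\vY$ on diagonal site $\omega(v)$ and $\vN$ on all other diagonal sites. A cube outside $\dom\omega$ contains no $\vY$, and hence no vote, by Lemma~\ref{lem:sound}(ii). So all terminal assemblies of $\calU$ have the same votes. By Lemma~\ref{lem:tiles}(d) there is at most one of them, and by (F3) there is at least one.
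\end{proof}

\end{document}
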